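\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\GA}{{\rm GA}}
\newcommand{\BA}{{\rm BA}}
\newcommand{\TA}{{\rm TA}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Af}{{\rm Aff}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{{\bf x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ol}{\overline}
\newcommand{\pri}{\smallsetminus}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
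\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The affine automorphism group of $\mathbb{A}^n$ is not a maximal subgroup of any group of polynomial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension and over every field, no group of polynomial automorphisms has the affine group as a maximal subgroup. In characteristic zero, each group strictly containing the affine group even contains the free product of the affine group with one of its conjugates. We also give, in every dimension $n\ge 2$ and every characteristic, an explicit $4$-triangular involution which generates a free product with the affine group, and so is not co-tame. In characteristic zero the number $4$ is optimal for all $n\ge 3$. These results extend theorems of Edo and Lewis on the tame group in dimension three.
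\end{abstract}

\section{Introduction}

Let $\K$ be a field and let $n\ge 2$. We write $\GA_n(\K)$ for the polynomial automorphism group of $\mathbb{A}^n_\K$, and $\Af_n(\K)$, $\BA_n(\K)$ and $\TA_n(\K)$ for its affine, triangular and tame subgroups. This paper concerns the subgroups of $\GA_n(\K)$ that lie just above $\Af_n(\K)$.

In dimension two, the theorem of Jung and van der Kulk \cite{Jung,Kulk} produces many groups between the affine and the tame group. Such groups are also known in higher dimension when the characteristic is positive (see \cite{EK}). For $n\ge 3$ and characteristic zero they are much harder to find. In that case Derksen proved that $\TA_n(\K)$ is generated by $\Af_n(\K)$ and $(x_1+x_2^2,x_2,\ldots,x_n)$ (see \cite[Theorem 5.2.1]{vdE}), which led to the following notion.

\begin{definition}[Edo \cite{E1}]
We say that $\phi\in\GA_n(\K)$ is {\em co-tame} when the group $\langle\Af_n(\K),\phi\rangle$ contains $\TA_n(\K)$.
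\end{definition}

Call an automorphism {\em $m$-triangular} if it has the form $\alpha_0\tau_1\alpha_1\cdots\tau_m\alpha_m$ with the $\alpha_i$ affine and the $\tau_i$ triangular. For $n\ge3$ and characteristic zero, every $m$-triangular automorphism is affine or co-tame if $m\le 2$ (Bodnarchuk \cite{B}) or $m=3$ (Edo and Lewis \cite[Theorem 1]{EL2}). Moreover, over an algebraically closed field of characteristic zero, Edo \cite{E2} showed that any closed subgroup strictly containing $\Af_n(\K)$ contains $\TA_n(\K)$.

Edo and Lewis \cite{EL1} discovered that $\Af_3(\K)$ is nevertheless not maximal in $\TA_3(\K)$. They found a $6$-triangular involution which is not co-tame, and showed that the group it generates with $\Af_3(\K)$ is an amalgamated free product along a finite cyclic group. In \cite{EL2} they obtained a $4$-triangular example, and Yasuda \cite{Y} gave an example which is not tame. All of these are in dimension three. They cannot be carried to higher dimension by adding variables, since in characteristic zero a non-affine automorphism becomes co-tame when a variable is added (see \cite{EL2}). Two questions are therefore left by these papers.

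\begin{question}\label{q1}
Suppose that $n\ge 4$ and that $\K$ has characteristic zero. Is $\Af_n(\K)$ a maximal subgroup of $\TA_n(\K)$?
\end{question}

\begin{question}\label{q2}
Are there $n$, $\K$ and a subgroup of $\GA_n(\K)$ in which $\Af_n(\K)$ is a maximal subgroup?
\end{question}

We answer both in the negative. For Question \ref{q1} we also give an explicit example. Let $p$ be the characteristic of $\K$ if this is positive, and let $p=1$ otherwise. For $2\le i\le n$ put
$$e_i=p(n^2+i)+1,\qquad P_i(t)=t^{e_i}+t^{e_i-2}+t^{e_i-3}.$$
Let $\pi$ be the automorphism exchanging $x_1$ and $x_n$, and set
\begin{align*}
\beta&=\Big(x_1+\sum_{i=2}^nP_i(x_i),\ x_2+x_n^{n-1},\ x_3+x_n^{n-2},\ \ldots,\ x_{n-1}+x_n^2,\ x_n\Big),\\
\theta&=(\beta\pi\beta)^{-1}\pi(\beta\pi\beta).
\end{align*}
(For $n=2$ this means $\beta=(x_1+P_2(x_2),x_2)$.) Then $\theta$ is a $4$-triangular involution.

\begin{maintheorem}
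Let $\K$ be any field, let $n\ge 2$, and let $\cH$ be any subgroup of $\GA_n(\K)$ strictly containing $\cA=\Af_n(\K)$.
\begin{enumerate}[1)]
\item $\cA$ is not a maximal subgroup of $\cH$.
\item If $\K$ is infinite, there exists $\eta\in\cH$ such that $\langle\cA,\eta\cA\eta^{-1}\rangle$ is the amalgamated free product of $\cA$ and $\eta\cA\eta^{-1}$ along $\bigcap_{\phi\in\cH}\phi\cA\phi^{-1}$. This last group is trivial, except when $\K$ has positive characteristic and $\cH$ normalizes the group of translations.
\item The group $\langle\cA,\theta\rangle$ is the free product $\cA*\langle\theta\rangle$, and it is a proper subgroup of $\TA_n(\K)$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
We do not know whether part 2) holds over finite fields. Parts 1) and 3) are proved for all fields.
\end{remark}

Together with the result on $3$-triangular automorphisms quoted above, part 3) gives the exact threshold in every dimension. The case $n=3$ is \cite[Theorem 2]{EL2}.

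\begin{corollary}
Let $n\ge 3$ and let $\K$ have characteristic zero. There is an $m$-triangular automorphism in $\GA_n(\K)$ which is neither affine nor co-tame if and only if $m\ge 4$.
\end{corollary}

The method of part 2) also counts the maximal subgroups above the affine group.

\begin{corollary}\label{cor:intro}
Let $n\ge 3$ and let $\K$ have characteristic zero. Then $\TA_n(\K)$ has exactly $2^{|\K|}$ maximal subgroups containing $\Af_n(\K)$.
\end{corollary}

The shape of $\theta$, and the strategy of finding a stable set defined by leading terms, come from \cite{EL1}. For an arbitrary group $\cH$ there are no formulas to compute with. We use instead an element of $\cH$ whose leading part has an image of the smallest possible dimension, in analogy with the use of elements of minimal rank in linear semigroups (compare \cite{AMS}). The criterion for degrees to multiply is standard in the dynamics of rational maps (see \cite{S}). The idea of obtaining many maximal subgroups from free subgroups is due to Margulis and Soifer \cite{MS}.

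Sections \ref{s:general} and \ref{s:notations} contain definitions and preliminary lemmas. In section \ref{s:main} we state the key result, Theorem \ref{thm:key}, and derive the Main Theorem and Corollary \ref{cor:intro}. The arguments there rest on three propositions, whose proofs occupy section \ref{s:props}.

\section{General definitions}\label{s:general}

\subsection{Polynomial automorphisms}

Put $\K[\bx]=\K[x_1,\ldots,x_n]$. A polynomial endomorphism is a tuple $\phi=(F_1,\ldots,F_n)\in\K[\bx]^n$, and the product $\phi\psi$ is the composite map $\phi\circ\psi$. For $P\in\K[\bx]$ we write $(P)\phi=P(F_1,\ldots,F_n)$. The degree of a polynomial means its total degree, and $\deg\phi=\max_i\deg F_i$. A set of automorphisms is {\em bounded} if the degrees of its elements are bounded.

An automorphism is {\em affine} if it has degree one, and {\em triangular} if $F_i\in\K^*x_i+\K[x_{i+1},\ldots,x_n]$ for all $i$. These two classes generate $\TA_n(\K)$. We regard $\GL_n(\K)$ as a subgroup of $\Af_n(\K)$. A {\em dilation} is an automorphism $(\lambda x_1+c_1,\ldots,\lambda x_n+c_n)$ with $\lambda\in\K^*$ and $c_i\in\K$. It is a {\em translation} if $\lambda=1$.

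\subsection{Leading parts}

The {\em leading part} $\ol\phi$ of $\phi\in\GA_n(\K)$ is the tuple of the homogeneous parts of degree $\deg\phi$ of the components of $\phi$. It is a nonzero homogeneous endomorphism, some of whose components may be zero.

Let $\phi_1,\ldots,\phi_k\in\GA_n(\K)$ and let $d=\prod_i\deg\phi_i$. By induction on $k$, the product $\phi_1\cdots\phi_k$ has degree at most $d$, and its homogeneous part of degree $d$ is $\ol{\phi_1}\cdots\ol{\phi_k}$.

\begin{definition}
The sequence $[\phi_1,\ldots,\phi_k]$ is {\em tight} if $\ol{\phi_1}\cdots\ol{\phi_k}\ne0$, or equivalently if $\deg(\phi_1\cdots\phi_k)=\prod_i\deg\phi_i$.
\end{definition}

In that case the leading part of the product is $\ol{\phi_1}\cdots\ol{\phi_k}$. A tight sequence remains tight when several consecutive terms are replaced by their product.

Fix an algebraic closure $\mathbb{L}$ of $\K$, and let $Z(\phi)$ be the Zariski closure of $\ol\phi(\mathbb{L}^n)$ in $\mathbb{L}^n$. This set is irreducible and stable under multiplication by scalars. We call $\rk\phi=\dim Z(\phi)$ the {\em rank} of $\phi$.

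\begin{lemma}\label{lem:rank}
An automorphism $\phi$ has rank $n$ if and only if it is affine.
\end{lemma}

\begin{proof}
If $\phi$ is affine then $\ol\phi\in\GL_n(\K)$. Otherwise $[\phi^{-1},\phi]$ is not tight, so the nonzero map $\ol{\phi^{-1}}$ vanishes on $Z(\phi)$.
\end{proof}

When $\K$ is infinite, $\GL_n(\K)^k$ is irreducible for the Zariski topology, so finitely many nonempty open subsets always have a common point. We will apply this to the following open sets.

\begin{lemma}\label{lem:generic}
Assume that $\K$ is infinite.
\begin{enumerate}[1)]
\item Given $\phi_0,\ldots,\phi_k\in\GA_n(\K)$, the set of $(a_1,\ldots,a_k)\in\GL_n(\K)^k$ for which $[\phi_0,a_1,\phi_1,\ldots,a_k,\phi_k]$ is tight is open and nonempty.
\item Given $\phi,f,\psi\in\GA_n(\K)$, where $f$ is not a dilation, the set of $a\in\GL_n(\K)$ for which $[\phi,a,f,a^{-1},\psi]$ is tight is open and nonempty.
\end{enumerate}
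\end{lemma}

\begin{proof}
In both cases the coefficients of the composite of the leading parts are regular functions of the matrices, so the set is open.

1) Choose $v_i\in\K^n$ with $\ol{\phi_i}(v_i)\neq0$. Then $v_i\ne0$, so there are $a_i$ with $a_i(\ol{\phi_i}(v_i))=v_{i-1}$. The composite sends $v_k$ to $\ol{\phi_0}(v_0)\ne0$.

2) We claim that $v$ and $\ol f(v)$ are linearly independent for some $v\in\K^n$. If not, they are dependent for all $v\in\mathbb{L}^n$, as $\K$ is infinite. Then $Z(f)$ contains every $v$ with $\ol f(v)\ne0$, so $f$ is affine by Lemma \ref{lem:rank}. Every nonzero vector is an eigenvector of the linear map $\ol f$, so $f$ is a dilation, contrary to the hypothesis.

Fix such a $v$. Choose $u\in\K^n$ with $z=\ol\psi(u)\ne0$, and then $z'\in\K^n\pri\K z$ with $\ol\phi(z')\ne0$, which is possible because $n\ge2$. There is $a\in\GL_n(\K)$ with $a(v)=z$ and $a(\ol f(v))=z'$. The map $\ol\phi\,a\,\ol f\,a^{-1}\,\ol\psi$ sends $u$ to $\ol\phi(z')\neq0$.
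\end{proof}

\subsection{Amalgamated free products}\label{ss:amalgam}

Given subsets $S_1,S_2$ of a group, an {\em alternating product} in $S_1$ and $S_2$ is a product of one or more factors taken alternately from $S_1$ and $S_2$, starting with either. Let $G_1,G_2$ be subgroups with a common subgroup $C$. By the normal form theorem (see \cite[Chapter 4]{MKS}), $\langle G_1,G_2\rangle$ is the amalgamated free product $G_1*_CG_2$ if and only if no alternating product in $G_1\pri C$ and $G_2\pri C$ is the identity. In that case
\begin{equation}\label{eq:sub}
\langle G_1,B\rangle\cap G_2=B\quad\text{for every subgroup $B$ with $C\subset B\subset G_2$.}
\end{equation}
If in addition $C$ is trivial, then the centralizer in $G_1*G_2$ of a nontrivial element of $G_1$ is contained in $G_1$.

\begin{lemma}\label{lem:proper}
Let $G$ be a subgroup of $\GA_n(\K)$ such that $\langle\Af_n(\K),G\rangle$ is the free product $\Af_n(\K)*G$. Then this group does not contain $\TA_n(\K)$.
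\end{lemma}

\begin{proof}
The tame automorphism $(x_1+x_2^2,x_2,\ldots,x_n)$ is not affine, and it commutes with $(x_1+1,x_2,\ldots,x_n)$.
\end{proof}

\section{Notations}\label{s:notations}

From now on $\cA=\Af_n(\K)$, and $\cH$ is a subgroup of $\GA_n(\K)$ strictly containing $\cA$. The symbols $p$, $e_i$, $P_i$, $\pi$, $\beta$ and $\theta$ keep their meaning from the introduction.

\subsection{Some subgroups of the affine group}

Let $\cT\subset\cD$ be the groups of translations and of dilations. We set
\begin{align*}
\cC&=\bigcap_{\phi\in\cH}\phi\cD\phi^{-1},\\
\cE&=\{(x_1+cx_n+c',x_2,\ldots,x_n)\mid c,c'\in\K\}.
\end{align*}
The elements of $\cE$ commute with $\beta$, and $\cE\cap\pi\cE\pi=\{\id\}$. The group $\cC$ is normal in $\cH$ and contained in $\cD$. For infinite $\K$ it will turn out to be the intersection appearing in the Main Theorem.

\begin{lemma}\label{lem:core}
Assume that $\K$ is infinite and that $\cC\ne\{\id\}$. Then $\cH$ normalizes $\cT$, and $\K$ has positive characteristic.
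\end{lemma}

\begin{proof}
The commutator of a dilation of ratio $\lambda$ with the translation by $v$ is the translation by $(\lambda-1)v$. Hence $\cC$ contains a nontrivial translation, and conjugation by $\GL_n(\K)$ gives $\cT\subset\cC$. The nontrivial translations are exactly the elements of $\cC$ with no fixed point in $\K^n$, so $\cH$ normalizes $\cT$.

Thus $\phi(\bx+v)-\phi(\bx)$ is constant for all $\phi\in\cH$ and $v\in\K^n$. The Jacobian matrix of $\phi$ is then invariant under translations, hence constant. In characteristic zero this would give $\cH=\cA$.
\end{proof}

\subsection{Automorphisms of minimal rank}\label{ss:minimal}

In this subsection $\K$ is infinite. An element of $\cH$ is {\em minimal} if no element of $\cH$ has smaller rank. By Lemma \ref{lem:rank}, minimal elements are not affine. Their key property is that tight sequences can be glued along them.

\begin{lemma}\label{lem:glue}
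Let $\nu\in\cH$ be minimal. If $[\phi_1,\ldots,\phi_k,\nu]$ and $[\nu,\psi_1,\ldots,\psi_l]$ are tight sequences of elements of $\cH$, then $[\phi_1,\ldots,\phi_k,\nu,\psi_1,\ldots,\psi_l]$ is tight.
\end{lemma}

\begin{proof}
The automorphism $\rho=\nu\psi_1\cdots\psi_l$ has leading part $\ol\nu\,\ol{\psi_1}\cdots\ol{\psi_l}$, so $Z(\rho)\subset Z(\nu)$. Since $\rho\in\cH$ we have $\rk\rho\ge\rk\nu$. As $Z(\nu)$ is irreducible, $Z(\rho)=Z(\nu)$. By hypothesis $\ol{\phi_1}\cdots\ol{\phi_k}$ is not identically zero on $Z(\nu)$, so it is not identically zero on the dense subset $\ol\rho(\mathbb{L}^n)$.
\end{proof}

Let $\nu$ be minimal. By Lemma \ref{lem:generic} there is $a\in\GL_n(\K)$ such that $[\nu,a,\nu^{-1}]$ and $[\nu,a^{-1},\nu^{-1}]$ are both tight. For $\mu=\nu a\nu^{-1}$, the sets $Z(\mu)$ and $Z(\mu^{-1})$ are then contained in $Z(\nu)$. Thus {\em both $\mu$ and $\mu^{-1}$ are minimal}. We fix such a $\mu$ and define
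\begin{align*}
\cM&=\{\mu f\mu^{-1}\mid f\in\cH\text{ and }[\mu,f,\mu^{-1}]\text{ is tight}\},\\
\Gamma&=\{\gamma\in\cH\mid\gamma\cM\gamma^{-1}\subset\cM\}.
\end{align*}
The set $\Gamma$ contains $\id$ and is closed under products.

\subsection{Pure polynomials}

Here $\K$ is again arbitrary. A nonzero polynomial is {\em pure} if its homogeneous part of highest degree is $cx_n^d$ for some $c\in\K^*$ and $d\ge0$. A product of pure polynomials is pure. So is the sum of a pure polynomial and a polynomial of smaller degree. We set
$$\cP=\{(F_1,\ldots,F_n)\in\GA_n(\K)\mid F_1\text{ is pure, and }\deg F_1>\deg F_i\text{ for all }i\ge2\}.$$
No element of $\cP$ is affine.

\begin{lemma}\label{lem:P}
If $\phi,\psi\in\cP$ then $\phi\pi\psi\in\cP$.
\end{lemma}

\begin{proof}
Let $m=\deg\phi$ and $d=\deg\psi$. The leading part of $\phi$ is $(cx_n^m,0,\ldots,0)$, and the last component $G$ of $\pi\psi$ is pure of degree $d$. Hence $\phi\pi\psi$ differs from $(cG^m,0,\ldots,0)$ by terms of degree at most $(m-1)d$.
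\end{proof}

\section{Main results}\label{s:main}

The following theorem is the source of all our results on arbitrary groups $\cH$ over infinite fields.

\begin{theorem}\label{thm:key}
Assume that $\K$ is infinite, and let $S$ be a bounded subset of $\cH\pri\cC$. There exists $\eta\in\cH$ such that no alternating product in $S$ and $\eta S\eta^{-1}$ is the identity.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:infinite} there is $\gamma\in\cH$ with $\gamma S\gamma^{-1}\subset\cM$. By Lemma \ref{lem:generic} there is $a\in\GL_n(\K)$ such that $[\mu^{-1},a,\mu]$ and $[\mu^{-1},a^{-1},\mu]$ are tight. Put $\eta=\gamma^{-1}a\gamma$. Conjugation by $\gamma$ sends $S$ into $\cM$ and $\eta S\eta^{-1}$ into $a\cM a^{-1}$. It therefore sends an alternating product with $k$ factors to
$$a^{\epsilon_0}(\mu f_1\mu^{-1})\,a^{\epsilon_1}(\mu f_2\mu^{-1})\cdots a^{\epsilon_{k-1}}(\mu f_k\mu^{-1})\,a^{\epsilon_k},$$
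where each $[\mu,f_i,\mu^{-1}]$ is tight, $\epsilon_1,\ldots,\epsilon_{k-1}\in\{\pm1\}$ and $\epsilon_0,\epsilon_k\in\{0,\pm1\}$. Since $\mu$ and $\mu^{-1}$ are minimal, repeated use of Lemma \ref{lem:glue} shows that
$$[\mu,f_1,\mu^{-1},a^{\epsilon_1},\mu,f_2,\mu^{-1},\ldots,a^{\epsilon_{k-1}},\mu,f_k,\mu^{-1}]$$
is tight. So the conjugated product has degree at least $(\deg\mu)^k>1$.
\end{proof}

\begin{corollary}\label{cor:amalgam}
Assume that $\K$ is infinite. There is a conjugate $\cA'=\eta\cA\eta^{-1}$, with $\eta\in\cH$, such that $\langle\cA,\cA'\rangle=\cA*_\cC\cA'$. Moreover $\cC=\bigcap_{\phi\in\cH}\phi\cA\phi^{-1}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:key} to $S=\cA\pri\cC$. As $\cC$ is normal in $\cH$, we have $\cC\subset\cA'$ and $\eta S\eta^{-1}=\cA'\pri\cC$. This gives the first assertion. The second follows from $\cC\subset\bigcap_\phi\phi\cA\phi^{-1}\subset\cA\cap\cA'=\cC$.
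\end{proof}

\begin{corollary}\label{cor:never}
For any field $\K$, there is a subgroup strictly between $\cA$ and $\cH$.
\end{corollary}

\begin{proof}
Suppose that $\K$ is infinite, and let $\eta$ be as in Corollary \ref{cor:amalgam}. The group $B=\eta(\cA\cap\BA_n(\K))\eta^{-1}$ satisfies $\cC\subsetneq B\subsetneq\cA'$. By \eqref{eq:sub}, the group $\langle\cA,B\rangle$ meets $\cA'$ in $B$, so it is neither $\cA$ nor $\cH$.

Suppose now that $\K=\mathbb{F}_q$. Pick $\phi\in\cH\pri\cA$ and an integer $m$ with $q^m>\deg\phi$. Let $N$ be the kernel of the action of $\cH$ on the finite set $(\mathbb{F}_{q^m})^n$. It is a normal subgroup of finite index. By Proposition \ref{prop:finite} the group $\cH$ is infinite, so $N$ is infinite, and the group $\cA N$ strictly contains the finite group $\cA$. If $\phi$ belonged to $\cA N$, it would agree with some $\alpha\in\cA$ on $(\mathbb{F}_{q^m})^n$. Both maps have degree less than $q^m$, so we would have $\phi=\alpha$. Hence $\cA N\ne\cH$.
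\end{proof}

We turn to the explicit example, where $\cP$ takes over the role of $\cM$.

\begin{theorem}\label{thm:explicit}
For any field $\K$, we have $\langle\cA,\theta\rangle=\cA*\langle\theta\rangle$, and $\theta$ is not co-tame.
\end{theorem}

\begin{proof}
Put $\gamma=\beta\pi\beta$, and let $\alpha\in\cA\pri\{\id\}$. We claim that $\gamma\alpha\gamma^{-1}\in\cP$. If $\alpha\notin\cE$, then $\beta$, $\beta\alpha\beta^{-1}$ and $\beta^{-1}$ lie in $\cP$ by Proposition \ref{prop:explicit}, and Lemma \ref{lem:P} gives
$$\gamma\alpha\gamma^{-1}=\beta\,\pi\,(\beta\alpha\beta^{-1})\,\pi\,\beta^{-1}\in\cP.$$
If $\alpha\in\cE$, then $\gamma\alpha\gamma^{-1}=\beta(\pi\alpha\pi)\beta^{-1}$ with $\pi\alpha\pi\notin\cE$, and Proposition \ref{prop:explicit} applies directly.

Now $\gamma\theta\gamma^{-1}=\pi$. Consider an alternating product in $\cA\pri\{\id\}$ and $\{\theta\}$, other than $\theta$ itself. By the claim and Lemma \ref{lem:P}, its conjugate by $\gamma$ lies in $\pi^\epsilon\cP\pi^{\epsilon'}$ for some $\epsilon,\epsilon'\in\{0,1\}$, so it is not the identity. This proves the first assertion, and Lemma \ref{lem:proper} gives the second.
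\end{proof}

Part 1) of the Main Theorem is Corollary \ref{cor:never}, part 2) follows from Corollary \ref{cor:amalgam} and Lemma \ref{lem:core}, and part 3) is Theorem \ref{thm:explicit}. Further consequences come from applying Theorem \ref{thm:key} to a set larger than $\cA\pri\cC$.

\begin{corollary}\label{cor:free}
Let $\K$ have characteristic zero, and let $\cH=\langle\cA,\psi\rangle$ with $\psi\notin\cA$. There exists $\eta\in\cH$ with the following property. Let $(t_i)_{i\in I}$ be a basis of a free subgroup of $\eta\cA\eta^{-1}$, and choose $u_i\in\{t_i,t_i\psi\}$ for each $i$. Then $(u_i)_{i\in I}$ is a basis of a free group $F$, and $\langle\cA,F\rangle=\cA*F$.
\end{corollary}

\begin{proof}
Here $\cC=\{\id\}$ by Lemma \ref{lem:core}. Take the $\eta$ given by Theorem \ref{thm:key} for
$$S=\{\psi^r\alpha\psi^{-r'}\mid\alpha\in\cA,\ r,r'\in\{0,1\}\}\pri\{\id\}.$$
Let $w=\alpha_0u_{i_1}^{\epsilon_1}\alpha_1\cdots u_{i_k}^{\epsilon_k}\alpha_k$ with $k\ge1$, $\epsilon_j=\pm1$ and $\alpha_j\in\cA$. Assume that $\alpha_j\neq\id$ whenever $0<j<k$, $i_j=i_{j+1}$ and $\epsilon_j=-\epsilon_{j+1}$. We must show that $w\ne\id$.

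Substituting for the $u_i$ gives $w=s_0t_{i_1}^{\epsilon_1}s_1\cdots t_{i_k}^{\epsilon_k}s_k$, where each $s_j$ has the form $\psi^r\alpha_j\psi^{-r'}$ with $r,r'\in\{0,1\}$. Since $\psi\notin\cA$, the equality $s_j=\id$ forces $r=r'$ and $\alpha_j=\id$. After the trivial $s_j$ are deleted, the letters $t_i^{\pm1}$ therefore group into nonempty reduced words. These are nontrivial elements of $\eta\cA\eta^{-1}$. So $w$ is an alternating product in $S$ and $\eta S\eta^{-1}$.
\end{proof}

\begin{corollary}
Let $\K$ have characteristic zero and let $\psi\in\GA_n(\K)\pri\cA$. There is a family $(\psi_c)_{c\in\K}$ in $\langle\cA,\psi\rangle$, depending polynomially on $c$, such that $\psi_0=\psi$ and no $\psi_c$ with $c\ne0$ is co-tame.
\end{corollary}

\begin{proof}
Take $\psi_c=\eta\,(x_1+c,x_2,\ldots,x_n)\,\eta^{-1}\psi$. A nontrivial translation has infinite order, so Corollary \ref{cor:free} and Lemma \ref{lem:proper} apply.
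\end{proof}

\begin{corollary}\label{cor:count}
Let $\K$ have characteristic zero, and let $\cH=\langle\cA,\psi\rangle$ with $\psi\notin\cA$. Then $\cH$ has exactly $2^{|\K|}$ maximal subgroups containing $\cA$.
\end{corollary}

\begin{proof}
There are at most $2^{|\K|}$, since $|\cH|=|\K|$.

The group $\GL_2(\K)$, and hence $\cA$, has a free subgroup of rank $|\K|$. If $\K$ is countable, one can be found in $\SL_2(\Z)$. Otherwise $\K$ has transcendence degree $|\K|$ over $\mathbb{Q}$, and we take $|\K|$ matrices whose entries are all algebraically independent. They satisfy no relation, because any finite number of them can be specialized to a basis of a free subgroup of $\SL_2(\Z)$.

So we may take $|I|=|\K|$ in Corollary \ref{cor:free}. Fix $i_0\in I$. For $J\subset I\pri\{i_0\}$, let $\cH_J$ be generated by $\cA$, the $t_i\psi$ with $i\in J$, and the $t_i$ with $i\notin J\cup\{i_0\}$. Corollary \ref{cor:free} shows that $t_{i_0}\notin\cH_J$, so $\psi\notin\cH_J$. By Zorn's lemma, $\cH_J$ lies in a subgroup $M_J$ of $\cH$ which is maximal among those not containing $\psi$. Any larger subgroup contains $\cA$ and $\psi$, so $M_J$ is a maximal subgroup of $\cH$. If $M_J=M_{J'}$ with $J\ne J'$, this group contains both $t_i$ and $t_i\psi$ for some $i$, which is impossible. Thus the $M_J$ are pairwise distinct.
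\end{proof}

Corollary \ref{cor:intro} follows from Corollary \ref{cor:count} and Derksen's theorem.

\section{Proofs of the three propositions}\label{s:props}

It remains to prove Propositions \ref{prop:infinite}, \ref{prop:finite} and \ref{prop:explicit}. The three proofs are independent of each other and use nothing from section \ref{s:main}.

\subsection{Conjugating a bounded set into $\cM$}

In this subsection $\K$ is infinite, and $\mu$, $\cM$ and $\Gamma$ are as in section \ref{ss:minimal}. We move a bounded set into $\cM$ one open piece at a time. Conjugating only by elements of $\Gamma$ ensures that the pieces already moved stay in $\cM$. The first two lemmas show that $\Gamma$ is large enough for this.

\begin{lemma}\label{lem:Gamma}
Let $g\in\cH$. If $[\mu,g,\mu]$ and $[\mu^{-1},g^{-1},\mu^{-1}]$ are tight, then $\mu g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $f\in\cH$ be such that $[\mu,f,\mu^{-1}]$ is tight. Two applications of Lemma \ref{lem:glue} show that $[\mu,g,\mu,f,\mu^{-1},g^{-1},\mu^{-1}]$ is tight. Replacing the five middle terms by their product, we see that $(\mu g)(\mu f\mu^{-1})(\mu g)^{-1}\in\cM$.
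\end{proof}

\begin{lemma}\label{lem:escape}
If $f\in\cH\pri\cC$, there exists $\gamma\in\Gamma$ with $\gamma f\gamma^{-1}\notin\cD$.
\end{lemma}

\begin{proof}
By the definition of $\cC$, some element of $\cH$ conjugates $f$ out of $\cD$. Write this element as $\mu\phi$. For $a,b\in\GL_n(\K)$ put $\gamma_{a,b}=\mu a\phi b$. The coefficients of $\gamma_{a,b}f\gamma_{a,b}^{-1}$ are regular functions of $(a,b)$, and the dilations are singled out among automorphisms by linear equations on the coefficients. So the set of $(a,b)$ with $\gamma_{a,b}f\gamma_{a,b}^{-1}\notin\cD$ is open, and it contains $(\id,\id)$. By Lemma \ref{lem:generic}, it contains a pair for which
$$[\mu,a,\phi,b,\mu]\quad\text{and}\quad[\mu^{-1},b^{-1},\phi^{-1},a^{-1},\mu^{-1}]$$
are both tight. For this pair $\gamma_{a,b}\in\Gamma$, by Lemma \ref{lem:Gamma} with $g=a\phi b$.
\end{proof}

\begin{proposition}\label{prop:infinite}
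For every bounded subset $S$ of $\cH\pri\cC$ there exists $\gamma\in\Gamma$ such that $\gamma S\gamma^{-1}\subset\cM$.
\end{proposition}

\begin{proof}
The set $S$ lies in a finite-dimensional subspace of $\K[\bx]^n$. We give it the induced Zariski topology, which is Noetherian. For $\gamma\in\Gamma$, let $X(\gamma)$ be the closure in $S$ of
$$\{s\in S\mid\gamma s\gamma^{-1}\notin\cM\}.$$
By the definition of $\Gamma$, we have $X(\gamma'\gamma)\subset X(\gamma)$ for all $\gamma'\in\Gamma$. Choose $\gamma\in\Gamma$ so that $X=X(\gamma)$ is minimal for inclusion. Then
\begin{equation}\label{eq:min}
X(\gamma'\gamma)=X\quad\text{for all }\gamma'\in\Gamma.
\end{equation}
We must show that $X$ is empty. Suppose that $s_0\in X$.

Since $\cC$ is normal, $\gamma s_0\gamma^{-1}\notin\cC$. By Lemma \ref{lem:escape}, after replacing $\gamma$ by a suitable $\gamma'\gamma$ we may assume that $\gamma s_0\gamma^{-1}\notin\cD$. This affects neither $X$ nor \eqref{eq:min}.

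For $s\in X$ write $f_s=\gamma s\gamma^{-1}$. The coefficients of $f_s$ are polynomial functions of those of $s$. Let $d=\max_{s\in X}\deg f_s$, and let $f_s^{(d)}$ be the homogeneous part of degree $d$ of $f_s$. There is $s_1\in X$ such that $\deg f_{s_1}=d$ and $f_{s_1}\notin\cD$: if $d\ge2$ the second condition follows from the first, and if $d=1$ we take $s_1=s_0$.

By both parts of Lemma \ref{lem:generic}, there is $a\in\GL_n(\K)$ such that
$$[\mu,a,\mu],\qquad[\mu^{-1},a^{-1},\mu^{-1}],\qquad[\mu,a,f_{s_1},a^{-1},\mu^{-1}]$$
are all tight. The first two give $\mu a\in\Gamma$, by Lemma \ref{lem:Gamma}. The third shows that $s_1$ belongs to
$$W=\big\{s\in X\ \big|\ \ol\mu\;a\;f_s^{(d)}\,a^{-1}\;\ol{\mu^{-1}}\ne0\big\},$$
which is an open subset of $X$. If $s\in W$, then $f_s^{(d)}$ is nonzero and is the leading part of $f_s$. Hence $[\mu,af_sa^{-1},\mu^{-1}]$ is tight, and $(\mu a\gamma)s(\mu a\gamma)^{-1}\in\cM$. Therefore $X(\mu a\gamma)$ is contained in the closed set $X\pri W$. This contradicts \eqref{eq:min}.
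\end{proof}

\subsection{Finite fields}

In this subsection $\K=\mathbb{F}_q$, of characteristic $p$. We show that $\cA$ is a maximal finite subgroup of $\GA_n(\K)$, beginning with a special case.

\begin{lemma}\label{lem:elementary}
If $\cH$ contains $\tau=(x_1+P,x_2,\ldots,x_n)$, where $P\in\K[x_2,\ldots,x_n]$ has degree at least $2$, then $\cH$ is infinite.
\end{lemma}

\begin{proof}
By conjugating $\tau$, we may apply to $P$ any invertible linear substitution of $x_2,\ldots,x_n$. If $P$ has degree at most one in each variable, then one of its monomials is divisible by some $x_ix_j$ with $i\ne j$, and the substitution $x_j\mapsto x_j+x_i$ gives a polynomial of degree $2$ in $x_i$. After permuting the variables, we may thus assume that $d=\deg_{x_n}P\ge2$.

We have $\pi\tau=(x_n,x_2,\ldots,x_{n-1},x_1+P)$. By induction on $k\ge1$, the first and last components of $(\pi\tau)^k$ have degrees $d^{k-1}$ and $d^k$ in $x_n$. So $\pi\tau$ has infinite order.
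\end{proof}

\begin{proposition}\label{prop:finite}
If $\K$ is finite, then $\cH$ is infinite.
\end{proposition}

\begin{proof}
Suppose that $\cH$ is finite. Let $\cH_1$ be the subgroup of those elements which fix the origin and whose Jacobian matrix there is the identity. Each element of $\cH$ is uniquely the product of an element of $\cA$ and an element of $\cH_1$, so $|\cH_1|=[\cH:\cA]>1$. A nontrivial $\phi\in\cH_1$ can be written $\id+Q+\cdots$, where $Q\ne0$ is homogeneous of degree at least $2$ and the dots stand for terms of higher degree. Then $\phi^k=\id+kQ+\cdots$, so the order of $\phi$ is divisible by $p$. Hence $p$ divides $[\cH:\cA]$.

Let $\cU$ be the group of affine automorphisms whose $i$-th component lies in $x_i+\K[x_{i+1},\ldots,x_n]$ for each $i$. It has order $q^{n(n+1)/2}$, so it is a Sylow $p$-subgroup of $\cA$. By the previous paragraph, it is a proper subgroup of a Sylow $p$-subgroup $\cU'$ of $\cH$, and $\cU'\cap\cA=\cU$. A proper subgroup of a finite $p$-group is smaller than its normalizer. So there is a non-affine $\phi=(F_1,\ldots,F_n)\in\cH$ which normalizes $\cU$.

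For an automorphism $\sigma$, let $I(\sigma)$ be the ideal generated by all $(P)\sigma-P$ with $P\in\K[\bx]$. It is already generated by the $(x_j)\sigma-x_j$, and $I(\phi^{-1}\sigma\phi)=(I(\sigma))\phi$. Fix $i\ge2$ and take $\sigma=(x_1+x_i,x_2,\ldots,x_n)\in\cU$. Then $I(\sigma)$ is generated by $x_i$, so $I(\phi^{-1}\sigma\phi)$ is generated by $F_i$. But $\phi^{-1}\sigma\phi$ is a nontrivial element of $\cU$, so this ideal contains a nonzero element of $\K[x_2,\ldots,x_n]$ of degree at most one. Since $F_i$ divides this element, $F_i$ has degree one and lies in $\K[x_2,\ldots,x_n]$.

The polynomials $F_2,\ldots,F_n$ are algebraically independent, so $\alpha=(x_1,F_2,\ldots,F_n)$ belongs to $\cA$, and $\alpha^{-1}\phi=(F_1,x_2,\ldots,x_n)$. This is a non-affine automorphism, so $F_1=c(x_1+P)$ with $c\in\K^*$ and $P\in\K[x_2,\ldots,x_n]$ of degree at least $2$. Rescaling the first component, we contradict Lemma \ref{lem:elementary}.
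\end{proof}

\subsection{Conjugating an affine automorphism by $\beta$}

Now $\K$ is arbitrary. The integers $e_2<\cdots<e_n$ are nonzero in $\K$. With $\kappa=e_2-3$, they satisfy
\begin{equation}\label{eq:ineq}
\kappa>(n-1)^2,\qquad e_n<e_2^2,\qquad e_n(d-1)<\kappa d\quad\text{for }1\le d\le n-1.
\end{equation}
Indeed, the first two follow from $\kappa\ge pn^2$ and $e_n<2e_2$. For the third it is enough to take $d=n-1$, and
$$e_n(n-2)\le p(n^2+n+1)(n-2)<pn^2(n-1)\le\kappa(n-1).$$

\begin{proposition}\label{prop:explicit}
The set $\cP$ contains $\beta$, $\beta^{-1}$, and $\beta\alpha\beta^{-1}$ for every $\alpha\in\cA\pri\cE$.
\end{proposition}

\begin{proof}
The leading part of $\beta$ is $(x_n^{e_n},0,\ldots,0)$, so $\beta\in\cP$. We have $\beta^{-1}=(Y_1,\ldots,Y_n)$, where
$$Y_n=x_n,\qquad Y_i=x_i-x_n^{n+1-i}\quad(2\le i\le n-1),\qquad Y_1=x_1-\sum_{i=2}^nP_i(Y_i).$$
For $i\ge2$, the polynomial $Y_i$ is pure of degree $d_i=n+1-i$. For $i\ge3$, \eqref{eq:ineq} gives $e_id_i\le e_n(d_2-1)<e_2d_2$. So $Y_1$ is pure of degree $d_1=e_2d_2$. As $d_1>d_2>\cdots>d_n=1$, we get $\beta^{-1}\in\cP$.

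Let $\alpha=(\ell_1,\ldots,\ell_n)\in\cA\pri\cE$, and put $L_i=(\ell_i)\beta^{-1}$. Each $L_i$ is pure, of degree $d_m$ where $m$ is the least index such that $x_m$ occurs in $\ell_i$. Writing $\beta\alpha\beta^{-1}=(F_1,\ldots,F_n)$, we have
\begin{equation}\label{eq:F}
F_1=L_1+\sum_{i=2}^nP_i(L_i),\qquad\max_{i\ge2}\deg F_i\le(n-1)\max_{i\ge2}\deg L_i.
\end{equation}

Case 1) Suppose that $x_1$ occurs in $\ell_k$ for some $k\ge2$, and take the largest such $k$. Then $P_k(L_k)$ is pure of degree $e_kd_1$. The other summands of $F_1$ have smaller degree. This is clear for $L_1$. For $i\ge2$ with $i\ne k$, either $\deg L_i=d_1$ and $e_i<e_k$, or else $\deg P_i(L_i)\le e_nd_2<e_2^2d_2\le e_kd_1$. So $F_1$ is pure of degree $e_kd_1>(n-1)d_1$, and \eqref{eq:F} gives $\beta\alpha\beta^{-1}\in\cP$.

\medskip
In the remaining cases $\ell_2,\ldots,\ell_n\in\K[x_2,\ldots,x_n]$, and $\ell_1=ux_1+\ell$ with $u\in\K^*$ and $\ell\in\K[x_2,\ldots,x_n]$. Then
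$$F_1=ux_1+(\ell)\beta^{-1}+\sum_{i=2}^nR_i,\qquad\text{where }R_i=P_i(L_i)-uP_i(Y_i).$$

Case 2) Suppose that $u=1$ and $\ell_i=x_i$ for all $i\ge2$. Then $\beta\alpha\beta^{-1}=(x_1+(\ell)\beta^{-1},x_2,\ldots,x_n)$. Since $\alpha\notin\cE$, one of $x_2,\ldots,x_{n-1}$ occurs in $\ell$. So $(\ell)\beta^{-1}$ is pure of degree at least $2$, and $\beta\alpha\beta^{-1}\in\cP$.

\medskip
Otherwise, let $j\ge2$ be the least index with $(u,\ell_j)\ne(1,x_j)$. Then $R_i=0$ for $2\le i<j$. By \eqref{eq:ineq} and \eqref{eq:F}, the polynomials $F_2,\ldots,F_n$ and $ux_1+(\ell)\beta^{-1}$ have degree at most $(n-1)^2<\kappa$. It therefore suffices to show that
$$R=R_j+\cdots+R_n$$
is pure of degree at least $\kappa$.

Let $m\ge 2$ be the least index such that $x_m$ occurs in one of $\ell_j,\ldots,\ell_n$. These have linearly independent linear parts, so $m\le j$. Let $k\ge j$ be the largest index such that $x_m$ occurs in $\ell_k$. By \eqref{eq:ineq},
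\begin{equation}\label{eq:small}
\deg P_i(G)<\kappa d_m\quad\text{for all $i$ and all $G\in\K[\bx]$ with $\deg G<d_m$.}
\end{equation}

Case 3) Suppose that $m<j$ or $k>j$. The term $P_k(L_k)$ is pure of degree $e_kd_m>\kappa d_m$. We compare it with the other terms of $R$. For $i\ge j$ with $i\ne k$, either $\deg L_i<d_m$ and \eqref{eq:small} applies to $P_i(L_i)$, or $\deg L_i=d_m$ and $e_i<e_k$. Next, \eqref{eq:small} applies to $P_i(Y_i)$ for all $i\ge j$, unless $i=j=m$. In that event $k>j$, and $\deg P_j(Y_j)=e_jd_m<e_kd_m$. So $R$ is pure of degree $e_kd_m\ge\kappa$.

\medskip
Case 4) Suppose that $m=k=j$. Then $\deg R_i<\kappa d_j$ for $i>j$, by \eqref{eq:small}. So it suffices to show that $R_j$ is pure of degree at least $(e_j-3)d_j$. Write $e=e_j$ and $Y=Y_j$. We have $L_j=\lambda Y+M$, where $\lambda\in\K^*$, and $M$ is either zero or pure of degree less than $d_j$. Thus
$$R_j=P_j(\lambda Y+M)-uP_j(Y).$$
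If $\lambda^e\ne u$, then $R_j$ is $(\lambda^e-u)Y^e$ plus terms of smaller degree. If $\lambda^e=u$ and $M\ne0$, then $R_j$ is $e\lambda^{e-1}Y^{e-1}M$ plus terms of smaller degree, because $P_j$ has no term in $t^{e-1}$ and $e\ne0$ in $\K$. Finally, if $\lambda^e=u$ and $M=0$, then
$$R_j=(\lambda^{e-2}-u)Y^{e-2}+(\lambda^{e-3}-u)Y^{e-3}.$$
If both coefficients vanished, we would have $\lambda=u=1$ and $\ell_j=x_j$, contrary to the choice of $j$. In each of the three situations, $R_j$ is pure of degree at least $(e-3)d_j$.
\end{proof}

\end{document}
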